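\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title[A short proof of higher amalgamation]{A short proof of higher amalgamation in measured structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Evans's higher amalgamation theorem for structures with a definable measure. The original argument rests on Towsner's infinitary Hypergraph Removal Lemma and on an analysis of algebraic types. We use neither. Instead we show, by one induction, that a linear inequality between functions of subtuples which holds almost everywhere can be made to hold everywhere by discarding null sets of subtuples. The amalgamation theorem and Towsner's result each follow in a few lines.
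\end{abstract}

\maketitle

\section{Introduction}

In \cite{E}, Evans proves an $n$-amalgamation theorem for structures which carry a definable measure (Theorem 2.4 there, and Theorem \ref{main} below). From it he derives an independent amalgamation property of MS-measurable structures, and hence shows that certain $\omega$-categorical Hrushovski constructions are not MS-measurable. His proof quotes a removal theorem of Towsner \cite{T}. We give a proof from first principles, in which the deepest tool is the martingale convergence theorem.

Informally, the problem is as follows. Let $E$ be a set of $n$-tuples. We look for tuples each of whose $(n-1)$-subtuples lies in the corresponding projection of $E$. The members of $E$ are solutions, but in the cases of interest they form a null set, because any $n-1$ coordinates leave only finitely many choices for the remaining one. The theorem says that if the projections of $E$ have positive measure, and are comparable in a suitable sense, then the solutions form a set of positive measure. Szemer\'edi's Theorem is a consequence (\cite{E}, Section 3.1).

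Our argument passes from sets to functions. Sets $A_I$ have null intersection precisely when the indicator functions $f_I$ of their complements satisfy
\[ \sum_I f_I \geq 1 \]
almost everywhere. Unlike a statement about indicator functions, this inequality survives conditional expectation. Suppose that each $f_I$ depends only on the subtuple indexed by $I$. We show in Theorem \ref{removal} that the inequality then holds at \emph{every} tuple whose subtuples avoid certain null sets. The hypotheses of the amalgamation theorem say that $E$ is too large to be caught by such null sets.

The closest earlier work is Tao's infinitary proof of hypergraph removal (\cite{Tao}, Theorem 4.2), which converts null intersections into empty ones. Versions of his argument are given by Austin \cite{A} and Towsner (\cite{T}, Theorem 5.3); see also \cite{GT} and Appendix B of \cite{H} for model-theoretic treatments. We take from this line of work the induction on downward closed families of index sets, the approximation by finite partitions, and the relative independence in Lemma \ref{indep}. Removal of null sets appears in the work of Elek and Szegedy \cite{ES}, who first represent the structure on a Euclidean cube and then apply the Lebesgue density theorem. Petrov \cite{P} uses the density theorem to correct functions on powers of a Lebesgue space so that closed conditions, including inequalities, hold everywhere.

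The simplification is in the inductive step. The arguments descending from \cite{Tao} work with sets, and alternate between different operations. One replaces a set by the support of its conditional expectation. Another replaces it by the region where a conditional density exceeds a threshold, and needs an estimate to show that the intersection remains null. The resulting sets are then cut into boxes, to which the inductive hypothesis is applied. With functions, a single operation suffices, namely conditioning on a cell of a partition. There are no thresholds or error terms, the family indexing the functions never changes, and no Euclidean representation is needed. The deduction of the amalgamation theorem also becomes shorter. In \cite{E} one must find a tuple lying in several approximating sets at once, which is done by isolating algebraic types and minimising their multiplicity. Here we need only bound the measure of a union.

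Section \ref{setup} fixes notation. Theorem \ref{removal} is proved in Section \ref{thinsec}, and the amalgamation theorem in Section \ref{mainsec}. In Section \ref{apps}, which is not needed for the main proof, we recover Towsner's theorem and note a variant of the amalgamation theorem.

\section{Amalgamation in measured structures}

\subsection{The setting}\label{setup}

Our assumptions are those of \cite{E}, whose notation comes from \cite{T}. Let $\M$ be an $\aleph_1$-saturated structure in a countable language, with domain $M$, and let $V = \{1,\ldots,n\}$. If $\M$ has several sorts, one is assigned to each index. For $I \subseteq V$, write $\B^0_I$ for the algebra of subsets of $M^I$ definable with parameters, and $\B_I$ for the $\sigma$-algebra which it generates. The members of $\B_I$ are called Borel sets. Let $\pi_I : M^V \to M^I$ be the projection $\bar x \mapsto \bar x_I$, and put
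\[ \B_{V,I} = \{\pi_I^{-1}(B) : B \in \B_I\}. \]
Thus $\B_{V,K} \subseteq \B_{V,I}$ whenever $K \subseteq I$.

We are given a probability measure $\nu = \nu^V$ on $\B_V$, and $\nu^I$ denotes its image under $\pi_I$. The following are assumed for every $I \subseteq V$.
\begin{itemize}
\item \textbf{(Definability)} If $B \in \B_V$, then $\nu^I(\{\bar x_I : \bar x_I \cup \bar a \in B\})$ is a Borel function of $\bar a \in M^{V\setminus I}$.
\item \textbf{(Fubini)} If $f$ is a bounded Borel function on $M^V$, then
\[ \int f\, d\nu = \int\!\!\int f(\bar x_I \cup \bar a)\, d\nu^I(\bar x_I)\, d\nu^{V\setminus I}(\bar a). \]
\end{itemize}

Functions are defined at every point, and $\sigma$-algebras are not completed. Conditional expectations $\Ex(\,\cdot \mid \cdot\,)$ are taken with respect to $\nu$. Besides their elementary properties, we use three textbook facts (see, for example, \cite{K}).
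\begin{enumerate}
\item[(F1)] A real function which is measurable for the $\sigma$-algebra generated by a family of sets is measurable for that generated by some countable subfamily.
\item[(F2)] (Martingale convergence) Let $\F_1 \subseteq \F_2 \subseteq \cdots$ be $\sigma$-subalgebras of $\B_V$. If $f$ is bounded and measurable for the $\sigma$-algebra generated by their union, then $\Ex(f \mid \F_m) \to f$ almost everywhere.
\item[(F3)] (Carath\'eodory's formula) If $B \in \B_I$ and $\varepsilon > 0$, there are $D_1 \subseteq D_2 \subseteq \cdots$ in $\B^0_I$ whose union contains $B$ and has measure less than $\nu^I(B) + \varepsilon$.
\end{enumerate}

\subsection{Null sets and thin sets}\label{thinsec}

Fix a non-empty family $\J$ of subsets of $V$.

\begin{definition}
A subset of $M^V$ is \emph{thin} if it is contained in $\bigcup_{I \in \J} N_I$ for some null sets $N_I \in \B_{V,I}$.
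\end{definition}

Clearly a countable union of thin sets is thin.

\begin{theorem}\label{removal}
For each $I \in \J$, let $f_I : M^V \to [0,1]$ be $\B_{V,I}$-measurable. If $\sum_{I\in\J} f_I \geq 1$ almost everywhere, then $\sum_{I \in \J} f_I \geq 1$ outside a thin set.
\end{theorem}

We need some notation and one lemma. A \emph{down-set} is a family $\D$ of subsets of $V$ which is closed under taking subsets. Let $\C(\D)$ be the $\sigma$-algebra on $M^V$ generated by the $\B_{V,K}$ with $K \in \D$. Let $\C_I(\D)$ be that generated by the $\B_{V,K}$ with $K \in \D$ and $K \subseteq I$. So $\C_I(\D) \subseteq \C(\D) \cap \B_{V,I}$.

The lemma is a form of what Towsner calls regularity (\cite{T}, Lemma 5.4). It is our only use of the Definability and Fubini conditions.

\begin{lemma}\label{indep}
If $\D$ is a down-set and $g$ is bounded and $\B_{V,I}$-measurable, then $\Ex(g \mid \C(\D))$ has a $\C_I(\D)$-measurable version.
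\end{lemma}

\begin{proof}
Let $h = g - \Ex(g \mid \C_I(\D))$, taking a bounded version. It suffices to show that $\int_C h\, d\nu = 0$ for all $C \in \C(\D)$.

For $\bar a \in M^{V\setminus I}$, put $C_{\bar a} = \{\bar x \in M^V : \bar x_I \cup \bar a \in C\}$. If $C$ is defined by a formula in the variables $\bar x_K$, where $K \in \D$, then $C_{\bar a}$ is defined by a formula in the variables $\bar x_{K \cap I}$, and $K \cap I \in \D$. As $C \mapsto C_{\bar a}$ preserves complements and countable unions, it follows that $C_{\bar a} \in \C_I(\D)$ for every $C \in \C(\D)$. Hence $\int_{C_{\bar a}} h\, d\nu = 0$. Since $h(\bar x)$ depends only on $\bar x_I$, the Fubini condition gives
\[ \int_C h\, d\nu = \int \Big( \int_{C_{\bar a}} h\, d\nu \Big)\, d\nu^{V\setminus I}(\bar a) = 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{removal}]
Let $\D_0$ be the down-set of all subsets of members of $\J$. For down-sets $\D \subseteq \D_0$, we show by induction on $|\D|$ that the theorem holds whenever each $f_I$ is $\C_I(\D)$-measurable. The case $\D = \D_0$ is what we want. If $\D$ is empty, the $f_I$ are constant and there is nothing to prove. Otherwise, choose a maximal $K \in \D$, and write $\C = \C(\D \setminus \{K\})$ and $\C_I = \C_I(\D\setminus\{K\})$.

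\smallskip
\noindent\textit{Step 1: conditioning on a cell.} Let $P \in \B_{V,K}$. For $I \in \J$ define
\[
f_I^P = \begin{cases}
\Ex(\one_P f_I \mid \C)\,/\,\Ex(\one_P \mid \C) & \text{if } K \subseteq I,\\
f_I & \text{if } K \not\subseteq I,
\end{cases}
\]
with the convention that $0/0 = 1$. In the first case $\one_P f_I$ and $\one_P$ are $\B_{V,I}$-measurable. So by Lemma \ref{indep} we may use $\C_I$-measurable versions of the numerator and denominator, truncated so that the numerator always lies between $0$ and the denominator. In the second case $\C_I(\D) = \C_I$. Thus in both cases $f_I^P : M^V \to [0,1]$ is $\C_I$-measurable, and
\begin{equation}\label{key}
f_I^P\; \Ex(\one_P \mid \C) = \Ex(\one_P f_I \mid \C) \quad \text{almost everywhere.}
\end{equation}
Summing over $I$ and using $\sum_I f_I \geq 1$, we get $\sum_I f_I^P \geq 1$ at almost every point where $\Ex(\one_P \mid \C) > 0$. The same holds at almost every other point, by our convention, because some $I \in \J$ contains $K$. So the inductive hypothesis gives
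\begin{equation}\label{local}
\sum_{I \in \J} f_I^P \geq 1 \quad \text{outside a thin set.}
\end{equation}

\smallskip
\noindent\textit{Step 2: refining the cells.} By (F1) there are $Q_1, Q_2, \ldots \in \B_{V,K}$ such that every $f_I$ is measurable for the $\sigma$-algebra generated by $\C$ and these sets. Let $\Part_m$ be the finite partition of $M^V$ generated by $Q_1,\ldots,Q_m$, and let $\F_m$ be the $\sigma$-algebra generated by $\C$ and $\Part_m$. Put
\[ f_{I,m} = \sum_{P \in \Part_m} \one_P f_I^P. \]
For $C \in \C$ and $P \in \Part_m$, integrating \eqref{key} over $C$ gives $\int_{C\cap P} f_I^P\, d\nu = \int_{C \cap P} f_I\, d\nu$. So $f_{I,m}$ is a version of $\Ex(f_I \mid \F_m)$, and by (F2) it converges to $f_I$ almost everywhere.

Moreover, $f_{I,m}$ is $\B_{V,I}$-measurable: if $K \subseteq I$ then $\Part_m \subseteq \B_{V,I}$, and otherwise $f_{I,m} = f_I$. So the null set on which $f_{I,m}$ fails to converge to $f_I$ belongs to $\B_{V,I}$, and is therefore thin. Discard these sets, together with the thin sets in \eqref{local} for the countably many $P \in \bigcup_m \Part_m$. In all we have discarded a thin set, and at every remaining point
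\[ \sum_{I \in \J} f_I = \lim_{m \to \infty} \sum_{P \in \Part_m} \one_P \sum_{I \in \J} f_I^P \geq 1. \qedhere \]
\end{proof}

\subsection{The amalgamation theorem}\label{mainsec}

In this subsection $\J$ consists of the $(n-1)$-subsets of $V$, and $J = \{1,\ldots,n-1\}$.

\begin{theorem}[\cite{E}, Theorem 2.4]\label{main}
Let $E \in \B_V$, and assume that:
\begin{itemize}
\item[(a)] $\nu^J(\pi_J(E)) > 0$;
\item[(b)] for some $l \in \N$, each $\pi_I$ with $I \in \J$ is at most $l$-to-one on $E$;
\item[(c)] for some $k > 0$, we have $\nu^J(\pi_J(F \cap E)) \leq k\,\nu^I(\pi_I(F \cap E))$ for all $F \in \B^0_V$ and $I \in \J$.
\end{itemize}
Then
\[ \nu^V\big(\{\bar b \in M^V : \pi_I(\bar b) \in \pi_I(E) \text{ for all } I \in \J\}\big) > 0. \]
\end{theorem}

\begin{remarks}\label{borel}
(1) The statement presupposes that the sets $\pi_I(F \cap E)$ are Borel. This is clear if $E$ is definable, and in general it follows from (b), for a standard reason. Choose a countable $X \subseteq M$ and a Borel subset $\hat E$ of the Polish type space $S_V(X)$ such that $F \cap E = \{\bar b : \tp(\bar b/X) \in \hat E\}$. Let $\rho : S_V(X) \to S_I(X)$ be restriction. By saturation, $\rho$ is at most $l$-to-one on $\hat E$, and $\pi_I(F \cap E) = \{\bar a : \tp(\bar a/X) \in \rho(\hat E)\}$. By the Lusin--Novikov theorem (\cite{Ke}, Section 18.C), a continuous map of Polish spaces which is countable-to-one on a Borel set sends it to a Borel set. So $\rho(\hat E)$ is Borel, and $\pi_I(F\cap E) \in \B_I$.

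(2) We make no other use of (b), of saturation, or of the countability of the language. In particular, (b) can be omitted when $E$ is definable.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_I = \pi_I^{-1}(\pi_I(E))$, and suppose that $\bigcap_{I \in \J} A_I$ is null. Theorem \ref{removal}, applied to $f_I = 1 - \one_{A_I}$, shows that this intersection is thin. It contains $E$, so there are null sets $N_I \in \B_I$ with $E \subseteq \bigcup_{I \in \J} \pi_I^{-1}(N_I)$.

Let $\varepsilon > 0$. By (F3), cover each $N_I$ by an increasing sequence of definable sets $D_{I,m}$ of measure less than $\varepsilon$. The sets
\[ \bigcup_{I \in \J} \pi_J\big(\pi_I^{-1}(D_{I,m}) \cap E\big) \]
increase with $m$ to $\pi_J(E)$. By (c), each has measure at most $k \sum_{I \in \J} \nu^I(D_{I,m}) < kn\varepsilon$. So $\nu^J(\pi_J(E)) \leq kn\varepsilon$ for every $\varepsilon > 0$, which contradicts (a).
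\end{proof}

\section{Further consequences}\label{apps}

The applications in \cite{E} depend only on the statement of Theorem \ref{main}, so we do not repeat them. We record two direct consequences of Theorem \ref{removal}. In both, $\J$ is any non-empty family of subsets of $V$.

\subsection{Hypergraph removal}

When $\J$ consists of all subsets of a given size less than $n$, the following is the contrapositive of Towsner's theorem, in the form quoted as Theorem 2.3 of \cite{E}.

\begin{corollary}
Suppose $A_I \in \B_{V,I}$ for $I \in \J$, and $\nu(\bigcap_I A_I) = 0$. For every $\delta > 0$ there are definable sets $B_I \in \B_{V,I}$ with $\nu(A_I \setminus B_I) < \delta$ and $\bigcap_I B_I = \emptyset$.
\end{corollary}

\begin{proof}
Theorem \ref{removal} gives null sets $N_I \in \B_{V,I}$ with $\bigcap_I (A_I \setminus N_I) = \emptyset$. Apply (F3) to the complement of $A_I \setminus N_I$. This yields a decreasing sequence of sets $B_{I,m}$, defined by formulas in $\bar x_I$, whose intersection lies in $A_I \setminus N_I$ and has measure greater than $\nu(A_I) - \delta$. In particular $\nu(A_I \setminus B_{I,m}) < \delta$ for all $m$. As $\bigcap_m \bigcap_I B_{I,m} = \emptyset$, saturation gives an $m$ with $\bigcap_I B_{I,m} = \emptyset$.
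\end{proof}

\subsection{A measure on the given solutions}

Remarks 2.5 of \cite{E} verify condition (c) when $E$ carries a measure satisfying uniform bounds in terms of the $\nu^I$. Given a measure on the solutions, absolute continuity is enough for amalgamation.

\begin{corollary}
Let $\lambda$ be a probability measure on $\B_V$ whose image under $\pi_I$ is absolutely continuous with respect to $\nu^I$ for each $I \in \J$. If $A_I \in \B_{V,I}$ and $\lambda(\bigcap_I A_I) > 0$, then $\nu(\bigcap_I A_I) > 0$.
\end{corollary}

\begin{proof}
If $\bigcap_I A_I$ is $\nu$-null, then it is thin by Theorem \ref{removal}. By absolute continuity, every thin Borel set is $\lambda$-null.
\end{proof}

\end{document}
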